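\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbf{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{step}{Step}

\title[Vanishing over wild quotient singularities]{Grauert--Riemenschneider vanishing for globally $F$-split varieties over wild quotient singularities}
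\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, in every dimension and every positive characteristic, the Grauert--Riemenschneider vanishing theorem for globally $F$-split resolutions of finite quotient singularities, with no tameness assumption.
\end{abstract}

\maketitle

\section{Introduction}

Gongyo and Takagi established the following analogue in positive characteristic of Koll\'ar's injectivity theorem \cite[Theorem 2.2]{Ko}.

\begin{thm}[\cite{GT}]\label{thm-GT}
Let $X$ be a globally $F$-regular projective variety, $\cL$ a semi-ample line bundle on $X$ and $s$ a non-zero section of $\cL^{\otimes \ell}$, where $\ell\ge1$. Then
\[
\times s\colon H^i(X,\omega_X\otimes\cL^{\otimes m})\to H^i(X,\omega_X\otimes\cL^{\otimes(\ell+m)})
\]
is injective for all $m\ge1$ and $i\ge0$.
\end{thm}

They asked whether it is enough for $X$ to be globally $F$-split. When $\cL$ is not big, the classical wild fibers of elliptic surfaces are an obstruction (see Remark \ref{rem-final} (2)). When $\cL$ is big, the theorem says that the higher cohomology groups vanish, and the problem is one of Grauert--Riemenschneider type.

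\begin{ques}\label{ques}
Let $f\colon X\to Y$ be a projective birational morphism from a smooth globally $F$-split variety. Is $\R^if_*\omega_X=0$ for all $i>0$?
\end{ques}

Mehta and van der Kallen \cite{MvdK} proved this when the splitting is the $(p-1)$-th power of an anti-canonical section that vanishes on the exceptional locus. Their hypothesis fails for the splitting of a projective variety with trivial canonical bundle. The other general results known to us restrict the dimension or the cohomological degree. Baudin, Bernasconi and Kawakami \cite{BBK} treated $K$-trivial threefolds, and Kawakami \cite{Ka} treated $F$-pure threefolds in characteristic $p>5$. Baudin, Kawakami and R\"osler \cite{BKR} proved the vanishing for $i=1$ when $Y$ is Cohen--Macaulay and of klt type.

A splitting reduces Question \ref{ques} to the nilpotence of the Cartier operator on $\R^if_*\omega_X$. For arbitrary resolutions this nilpotence is false, and the counterexamples in \cite{BBK} are wild quotient singularities. In contrast to tame quotient singularities, which are rational \cite{CR}, these need not be Cohen--Macaulay even when they are terminal and $F$-pure \cite{To}. They are therefore the natural place to look for a negative answer. We show that the answer is positive for all of them.

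\begin{thm}[cf.~Theorem \ref{main} and Corollary \ref{cor-inj}]\label{thm-intro}
Let $X$ be a smooth globally $F$-split variety over an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item[(i)] Let $f\colon X\to Y$ be a projective birational morphism, where $Y$ is \'etale locally the quotient of a smooth variety by a finite group, of order possibly divisible by $p$. Then $Y$ is Cohen--Macaulay, and
\[
\R^if_*\omega_X=\R^if_*\cO_X=0\quad\text{for all }i>0.
\]
\item[(ii)] Suppose that $X$ is projective. Let $\cL$ be a big semi-ample line bundle such that $\Proj\bigoplus_{m\ge0}H^0(X,\cL^{\otimes m})$ has singularities as in \textup{(i)}. Then $H^i(X,\omega_X\otimes\cL^{\otimes m})=0$ for all $i>0$ and $m\ge1$. In particular, Koll\'ar's injectivity theorem holds for $\cL$.
\end{enumerate}
\end{thm}

It follows that an $F$-pure quotient singularity with a projective crepant resolution is rational (Corollary \ref{cor-crepant}). Theorem \ref{thm-intro} falls short of a complete answer to Question \ref{ques}, since we cannot remove the assumption on $Y$. Remark \ref{rem-final} (3) says what our method would need.

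The proof has two parts. First, Smith theory shows that the birational models of a quotient singularity carry no higher mod $p$ \'etale cohomology in the limit. This gives the vanishing for $\cO_X$. The notion of $\Fp$-rationality and its use in vanishing theorems come from \cite{BBK}, and fibering by stable curves to avoid resolution of singularities is de Jong's idea \cite{dJ}. Second, at a generic point of the non-Cohen--Macaulay locus of $Y$, the splitting produces a volume form on a tame cover which is fixed by the Cartier operator. This form allows us to transfer the vanishing from structure sheaves to $\omega_X$.

\begin{notation}
We work over an algebraically closed field $k$ of characteristic $p>0$. Varieties are integral, separated and of finite type over $k$. Cohomology with coefficients in $\Fp$ is \'etale cohomology. We write $F$ for the absolute Frobenius morphism. For a normal variety $Y$ of dimension $d$, we write $\omega_Y^\bullet$ for its dualizing complex, whose lowest cohomology sheaf is $\omega_Y$ in degree $-d$, and $C\colon F_*\omega_Y\to\omega_Y$ for the Cartier operator.
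\end{notation}

\section{Preliminaries and lemmas}

We begin with the three properties of varieties that will be used.

\begin{defi}\label{defi}
Let $Y$ be a normal variety. A \emph{model} of $Y$ is a projective birational morphism $\pi\colon W\to Y$ from a normal variety. The models of $Y$ form a cofiltered system.
\begin{enumerate}
\item[(i)] $Y$ is \emph{globally $F$-split} if $\cO_Y\to F_*\cO_Y$ splits as a map of $\cO_Y$-modules \cite{MR}. Given $f\colon X\to Y$, we call $X$ \emph{globally $F$-split over $Y$} if $Y$ is covered by open subsets whose inverse images are globally $F$-split.
\item[(ii)] $Y$ has \emph{quotient singularities} if it has an \'etale covering by varieties $U$, each admitting a finite surjection $V\to U$ from a smooth variety such that the field extension $k(V)/k(U)$ is normal.
\item[(iii)] $Y$ is \emph{$\Fp$-rational} if $\varinjlim_W\R^i\pi_*\Fp=0$ for all $i>0$, where $\pi\colon W\to Y$ runs through the models of $Y$.
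\end{enumerate}
\end{defi}

Condition (ii) includes the quotients of smooth varieties by arbitrary finite groups, and it also allows purely inseparable quotients. Condition (iii) is a variant of the notion in \cite{BBK} that does not refer to a resolution. By proper base change, it says that $\varinjlim_WH^i(W_y,\Fp)=0$ for all $i>0$ and all geometric points $y$ of $Y$.

\begin{rem}\label{rem-basic}
(1) Let $V\to U$ be as in Definition \ref{defi} (ii). Every Weil divisor $D$ on $U$ is $\mathbb{Q}$-Cartier. Indeed, the pullback of $D$ is principal near the inverse image of any given point, and the norm of an equation defines a positive multiple of $D$.

(2) Let $U'\to U$ be a finite surjection from a normal variety which is \'etale outside a closed subset of $U$ of codimension at least two. Then $U'$ has quotient singularities. To see this, let $V'$ be the normalization of $V$ in a compositum of $k(V)$ and $k(U')$. It is \'etale over $V$ by purity of the branch locus, hence smooth, and $k(V')/k(U')$ is normal.

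(3) Let $Y_1\to Y$ be a finite purely inseparable surjection of normal varieties. Normalization in $k(Y_1)$ gives a bijection $W\mapsto W_1$ from the models of $Y$ to those of $Y_1$. If $k(Y_1)^{p^e}\subset k(Y)$, its inverse normalizes the $e$-th Frobenius twist of $W_1$ in $k(Y)$. Each $W_1\to W$ is a universal homeomorphism, so $Y$ is $\Fp$-rational if and only if $Y_1$ is.

(4) $\Fp$-rationality is local in the \'etale topology. It suffices to check that, for an \'etale morphism $U\to Y$ of varieties, every model $W$ of $U$ is dominated by the pullback of a model of $Y$. By Raynaud--Gruson flattening \cite{RG}, there is a model $Y_1$ of $Y$ over which the strict transform $W_1$ of $W$ is flat. Then $W_1\to U\times_YY_1$ is flat, proper and birational, hence an isomorphism.
\end{rem}

The next lemma is the classical argument of Smith theory (see \cite[Chapter III]{Br}), carried out for a system of schemes.

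\begin{lem}\label{smith}
Let $G$ be a finite group. Let $(Z_\lambda)$ be a cofiltered system of projective $G$-schemes of bounded dimension over an algebraically closed field, with equivariant transition maps. If $\varinjlim H^i(Z_\lambda,\Fp)=0$ for all $i>0$, then $\varinjlim H^i(Z_\lambda/G,\Fp)=0$ for all $i>0$.
\end{lem}

\begin{proof}
For $Z=Z_\lambda$, let $\cA$ be the direct image of $\Fp$ under the finite morphism $Z\to Z/G$. Its stalks are the spaces of $\Fp$-valued functions on the orbits. For a subgroup $H$, the subsheaf $\cA^H$ computes the cohomology of $Z/H$. If $P$ is a Sylow $p$-subgroup, averaging over $G/P$ splits the inclusion $\cA^G\subset\cA^P$, compatibly with the transition maps. So we may assume that $G$ is a $p$-group and then, by induction on its order, that $G=\langle g\rangle$ has order $p$.

Put $\tau=1-g$ and $\sigma=1+g+\cdots+g^{p-1}=\tau^{p-1}$. Let $B\subset Z/G$ be the image of the fixed locus, and let $\mathcal{B}$ be the constant sheaf $\Fp$ on $B$, extended by zero. The stalks of $\cA$ are $\Fp$ on $B$ and $\Fp[G]$ off $B$. Hence we have exact sequences
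\begin{gather*}
0\to\sigma\cA\to\cA\to\tau\cA\oplus\mathcal{B}\to0,\\
0\to\tau\cA\to\cA\to\sigma\cA\oplus\mathcal{B}\to0,\\
0\to\sigma\cA\to\Fp\to\mathcal{B}\to0,
\end{gather*}
which are functorial in $Z$. Write $\mathbb{H}^n$ for the colimit over $\lambda$ of the $n$-th cohomology groups. Since the dimensions are bounded, $\mathbb{H}^n$ vanishes on all these sheaves for large $n$.

Let $n\ge1$ and suppose that $\mathbb{H}^{n+1}(\sigma\cA)=\mathbb{H}^{n+1}(\tau\cA)=0$. As $\mathbb{H}^n(\cA)=0$ by assumption, the first two sequences give
\[
\mathbb{H}^n(\sigma\cA)=\mathbb{H}^n(\tau\cA)=\mathbb{H}^n(\mathcal{B})=0.
\]
By descending induction this holds for all $n\ge1$. The third sequence now proves the lemma.
\end{proof}

\begin{lem}\label{descent}
Let $V\to Y$ be a finite surjection of normal varieties such that $k(V)/k(Y)$ is normal. If $V$ is $\Fp$-rational, then so is $Y$.
\end{lem}

\begin{proof}
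We may assume that $Y$ is affine and, by Remark \ref{rem-basic} (3), that $Y=V/G$ with $G=\Aut(k(V)/k(Y))$. The $G$-equivariant models $W$ are cofinal among the models of $V$: take the normalized main component of the fiber product of the translates of a given model. Their quotients $W/G$ are exactly the models of $Y$.

Let $y$ be a geometric point of $Y$. Up to nilpotents, the fiber $W_y$ is the disjoint union of the fibers of $W\to V$ over the points above $y$. Thus $\varinjlim H^i(W_y,\Fp)=0$ for $i>0$. The natural morphism $W_y/G\to(W/G)_y$ is finite and bijective on geometric points, so it is a universal homeomorphism. We conclude by Lemma \ref{smith}.
\end{proof}

\begin{lem}\label{line}
If $S$ is an $\Fp$-rational variety, then so is $S\times\PP^1$.
\end{lem}

\begin{proof}
We may assume that $S$ is affine. Put $K=k(S)$ and let $W$ be a model of $S\times\PP^1$. We must show that its higher direct images map to zero in the colimit.

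The generic fiber of $W\to S$ is $\PP^1_K$. This gives a $K$-point of the stack of stable maps of genus zero to $W/S$ of a fixed degree, which is proper over $S$ with finite diagonal \cite{AO}. Such a stack has a finite cover by a scheme \cite[Theorem 2.7]{EHKV}. Using Chow's lemma, we find a finite normal extension $K'/K$ and a normal variety $S'$, projective over $S$ and with function field $K'$, over which this point extends to a stable map
\[
\cC\to W\times_SS'.
\]
After replacing $S'$ by a model, we may assume that $G=\Aut(K'/K)$ acts on $S'$. The natural action of $G$ on the generic fiber $\PP^1_{K'}$ extends to $\cC$, because the schemes of isomorphisms between stable maps are finite and $S'$ is normal. The morphism $\cC\to W$ is $G$-invariant. The variety $\cC$ is projective over $S'$. It is normal, since it is a generically smooth family of nodal curves over a normal base.

By Remark \ref{rem-basic} (3), we may replace $S$ by its normalization in $(K')^G$, and $W$ by the corresponding model. Then $S_1=S'/G$ is a model of $S$, and $\cC/G$ is a model of $S\times\PP^1$ dominating both $W$ and $S_1\times\PP^1$.

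Each geometric fiber of $\cC\to S'$ is a tree of projective lines that maps to $\PP^1$ with degree one. So the reduced geometric fibers of $\cC\to S'\times\PP^1$ are points or trees of projective lines, and they have no higher $\Fp$-cohomology. The geometric fibers of $u\colon\cC/G\to S_1\times\PP^1$ are universally homeomorphic to quotients by $G$ of disjoint unions of such fibers. Lemma \ref{smith}, applied to a constant system, and Zariski's connectedness theorem give $\R u_*\Fp=\Fp$.

Consequently, the higher direct images of $\Fp$ under $\cC/G\to S\times\PP^1$ are the pullbacks of those under $S_1\to S$. As $S$ is $\Fp$-rational, they already vanish in the colimit over the models of the form $S_2\times\PP^1$.
\end{proof}

\begin{cor}\label{quot-rational}
A variety with quotient singularities is $\Fp$-rational.
\end{cor}

\begin{proof}
Affine spaces are $\Fp$-rational by Lemma \ref{line} and induction on the dimension. Hence so are all smooth varieties, by Remark \ref{rem-basic} (4). Now apply Lemma \ref{descent} and Remark \ref{rem-basic} (4) once more.
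\end{proof}

To pass to coherent cohomology, we use the Riemann--Hilbert functor of Bhatt and Lurie \cite[Section 10]{BL}. It is an exact, colimit-preserving functor $\mathrm{RH}$ from \'etale $\Fp$-sheaves on $Y$ to quasi-coherent sheaves with a Frobenius action, and
\begin{equation}\label{RH}
\mathrm{RH}(\R^i\pi_*\Fp)\cong\varinjlim_e\R^i\pi_*F^e_*\cO_W \tag{$\star$}
\end{equation}
functorially in the proper morphism $\pi\colon W\to Y$.

\begin{lem}\label{coherent}
Let $Y$ be an $\Fp$-rational variety.
\begin{enumerate}
\item[(1)] We have $\varinjlim_{W,e}\R^i\pi_*F^e_*\cO_W=0$ for all $i>0$, where $\pi\colon W\to Y$ runs through the models of $Y$.
\item[(2)] Let $f\colon X\to Y$ be a model which is $\Fp$-rational and globally $F$-split over $Y$. Then $\R f_*\cO_X=\cO_Y$.
\item[(3)] Suppose that $Y$ is globally $F$-split, and let $\pi\colon W\to Y$ be any model. Then $H^j_{\{y\}}(\cO_Y)\to H^j_{\{y\}}(\R\pi_*\cO_W)$ is injective for all $j$ and all closed points $y$. Moreover, $\pi_*\omega_W=\omega_Y$.
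\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) is immediate from \eqref{RH}.

For (2), note that the models of $X$ are cofinal among those of $Y$. The colimit of the Leray spectral sequences shows that $\R^if_*\Fp=0$ for $i>0$. By \eqref{RH}, we get $\varinjlim_e\R^if_*F^e_*\cO_X=0$. The splitting makes all transition maps of this system injective, so $\R^if_*\cO_X=0$.

For (3), assertion (1) gives
\[
\varinjlim_{W,e}H^j_{\{y\}}(\R\pi_*F^e_*\cO_W)\cong\varinjlim_eH^j_{\{y\}}(F^e_*\cO_Y).
\]
The module $H^j_{\{y\}}(\cO_Y)$ injects into the right-hand side because $Y$ is globally $F$-split. It therefore injects into each term on the left. For $j=\dim Y$, local duality and Grothendieck duality turn this into the surjectivity of the inclusion $\pi_*\omega_W\subset\omega_Y$ at $y$.
\end{proof}

\section{Main Theorem}

We now prove the vanishing theorem. We allow $X$ to be singular as well.

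\begin{thm}\label{main}
Let $f\colon X\to Y$ be a projective birational morphism between normal varieties with quotient singularities. Suppose that $X$ is Cohen--Macaulay and globally $F$-split over $Y$. Then:
\begin{enumerate}
\item[(i)] $\R f_*\cO_X=\cO_Y$;
\item[(ii)] $\R f_*\omega_X=\omega_Y$;
\item[(iii)] $Y$ is Cohen--Macaulay.
\end{enumerate}
\end{thm}

\begin{proof}
The assertions are \'etale local on $Y$, and Frobenius splittings pull back along \'etale morphisms. We may thus assume that $Y$ is affine, that there is a finite cover $V\to Y$ as in Definition \ref{defi} (ii), and that $X$ has a splitting $\varphi\colon F_*\cO_X\to\cO_X$. Put $K=k(X)=k(Y)$ and $d=\dim X$.

By duality for the Frobenius morphism, $\varphi$ is given by a global section $\theta$ of $\cO_X((1-p)K_X)$. Explicitly, if $\eta$ is a non-zero rational $d$-form and $\theta=u\eta^{1-p}$ with $u\in K$, then
\[
\varphi(h)\,\eta=C(hu\eta)\quad\text{for all }h\in K.
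\]
The iterate $\varphi^e$ is given in the same way by $\theta^{1+p+\cdots+p^{e-1}}$. Let $D$ be the divisor of $\theta$ on $Y$. It is effective, being the pushforward of the divisor of $\theta$ on $X$.

\begin{step}
We prove (i) and reduce the rest to the vanishing of $\R^if_*\omega_X$ for $i>0$.
\end{step}

Both $X$ and $Y$ are $\Fp$-rational by Corollary \ref{quot-rational}, so (i) follows from Lemma \ref{coherent} (2). Since $X$ is Cohen--Macaulay, Grothendieck duality gives
\begin{equation}\label{dual}
\R f_*\omega_X[d]\cong\omega_Y^\bullet. \tag{$\star\star$}
\end{equation}
Thus (ii) and (iii) follow once $\R^if_*\omega_X=0$ for all $i>0$. Suppose that this fails, and let $y$ be a generic point of $\bigcup_{i>0}\Supp\R^if_*\omega_X$.

\begin{step}
We show that $y\notin\Supp D$.
\end{step}

Let $(A,\m)$ be the local ring of $Y$ at $y$. By \eqref{dual} and local duality, some local cohomology module $N=H^j_\m(A)$ is non-zero and of finite length.

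Assume that $y\in\Supp D$. By Remark \ref{rem-basic} (1), there are an integer $a\ge1$ and an element $c\in\m$ with $aD=\operatorname{div}(c)$ on $\Spec A$. Choose $e$ such that $1+p+\cdots+p^{e-1}\ge a$, and put $q=p^e$. The section $c^{-1}\theta^{1+p+\cdots+p^{e-1}}$ has no poles on the normal scheme $\Spec A$. Hence $\psi(h)=\varphi^e(c^{-1}h)$ defines an $A$-linear map $\psi\colon F^e_*A\to A$ with $\psi(c)=1$. Iterating, we obtain
\[
\psi^n(c^{1+q+\cdots+q^{n-1}})=1\quad\text{for all }n\ge1.
\]
It follows that the map $N\to N$ given by $\nu\mapsto c^{1+q+\cdots+q^{n-1}}F^{ne}(\nu)$ is injective for every $n$. But a power of $c$ annihilates $N$, a contradiction.

After shrinking $Y$ around $y$, we may therefore assume that $D=0$.

\begin{step}
We construct a tame cover of $Y$ with a volume form fixed by the Cartier operator.
\end{step}

With $\theta=u\eta^{1-p}$ as above, let $K'=K(z)$ be a field extension with $z^{p-1}=u^{-1}$. It is separable, and its degree $r$ divides $p-1$. Put $\Omega=z\eta$, so that $\Omega^{1-p}=\theta$. Since $z=z^pu$ and $\varphi(1)=1$, we have
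\[
C(\Omega)=C(z^pu\eta)=z\,C(u\eta)=z\eta=\Omega.
\]

Let $Y'$ be the normalization of $Y$ in $K'$. Near a smooth point of $Y$ we can write $\theta=u_0\eta_0^{1-p}$, where $\eta_0$ generates $\omega_Y$. Then $u_0$ is a unit because $D=0$, and $K'$ is generated by $\Omega/\eta_0$, a $(p-1)$-th root of $u_0^{-1}$. Thus $Y'\to Y$ is \'etale over the smooth locus of $Y$, and $\Omega$ generates $\omega_{Y'}$.

By Remark \ref{rem-basic} (2) and Corollary \ref{quot-rational}, the variety $Y'$ is $\Fp$-rational. It is globally $F$-split, by the map $h\mapsto C(h\Omega)/\Omega$. Lemma \ref{coherent} (3) now shows that
\[
\Omega\in H^0(W,\omega_W)\quad\text{for every model $W$ of $Y'$.}
\]

Let $g\colon X'\to X$ be the normalization of $X$ in $K'$, so that $X'$ is a model of $Y'$. If $\xi$ is a local section of $\omega_X$, then $(\xi/\Omega)^{p-1}=\xi^{p-1}\theta$ is a regular function, because $\theta$ has no poles on $X$. So $\xi/\Omega$ is integral over $\cO_X$, and we obtain an $\cO_X$-linear map
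\[
\iota\colon\omega_X\to g_*\cO_{X'},\qquad \xi\mapsto\xi/\Omega.
\]

\begin{step}
We derive a contradiction.
\end{step}

Let $W$ be a model of $Y'$ that dominates $X'$, let $\rho\colon W\to X$ be the induced morphism, and let $e\ge0$. Consider the composite
\[
\alpha_{W,e}\colon\omega_X\xrightarrow{\ \iota\ }g_*\cO_{X'}\to\R\rho_*\cO_W\to\R\rho_*F^e_*\cO_W.
\]
These maps are compatible with the transition maps in $W$ and $e$.

As $\Omega$ is regular on $W$, the rule $h\mapsto C^e(h\Omega)$ defines an $\cO_W$-linear map $F^e_*\cO_W\to\omega_W$. Composing with the trace map of $\rho$, and using that $X$ is Cohen--Macaulay, we get
\[
\beta_{W,e}\colon\R\rho_*F^e_*\cO_W\to\R\rho_*\omega_W\to\R\rho_*\omega_W^\bullet[-d]\to\omega_X^\bullet[-d]=\omega_X.
\]
The composite $\beta_{W,e}\circ\alpha_{W,e}$ is an endomorphism of the torsion-free sheaf $\omega_X$, so it can be computed at the generic point. There it sends $\xi$ to
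\[
\operatorname{Tr}_{K'/K}C^e\bigl((\xi/\Omega)^{p^e}\Omega\bigr)
=\operatorname{Tr}_{K'/K}\bigl((\xi/\Omega)\,C^e(\Omega)\bigr)
=\operatorname{Tr}_{K'/K}(\xi)=r\xi.
\]
Since $r$ is prime to $p$, every $\alpha_{W,e}$ has a left inverse. Therefore
\[
H^i(X,\omega_X)\to\varinjlim_{W,e}H^i(W,F^e_*\cO_W)
\]
is injective. The variety $Y'$ is affine and $\Fp$-rational, so the target vanishes for $i>0$ by Lemma \ref{coherent} (1). Thus $\R^if_*\omega_X=0$ for all $i>0$, contrary to the choice of $y$.
\end{proof}

We deduce the global statement, which contains Theorem \ref{thm-intro} (ii).

\begin{cor}\label{cor-inj}
Let $X$ be a globally $F$-split Cohen--Macaulay projective variety with quotient singularities. Let $\cL$ be a big semi-ample line bundle on $X$ such that $Y=\Proj\bigoplus_{m\ge0}H^0(X,\cL^{\otimes m})$ has quotient singularities. Then
\[
H^i(X,\omega_X\otimes\cL^{\otimes m})=0\quad\text{for all $i>0$ and $m\ge1$.}
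\]
In particular, the conclusion of Theorem \ref{thm-GT} holds for $\cL$.
\end{cor}

\begin{proof}
Let $f\colon X\to Y$ be the birational morphism defined by $\cL$. There is an ample line bundle $\mathcal{H}$ on $Y$ with $f^*\mathcal{H}\cong\cL^{\otimes n}$ for some $n\ge1$. Write $n=p^an'$ with $n'$ prime to $p$. By dualizing the splitting, we see that $\omega_X\otimes\cL^{\otimes b}$ is a direct summand of $F^e_*(\omega_X\otimes\cL^{\otimes bp^e})$ for all $b$ and $e$.

We claim that $\R^if_*(\omega_X\otimes\cL^{\otimes b})=0$ for all $i>0$ and all $b$. It suffices to treat $\mathcal{M}=\cL^{\otimes bp^a}$ in place of $\cL^{\otimes b}$. Working locally on $Y$, we trivialize $\mathcal{M}^{\otimes n'}$ and form the associated \'etale cyclic cover $X_1\to X$. The sheaf $\omega_X\otimes\mathcal{M}$ is a direct summand of the direct image of $\omega_{X_1}$. Let $X_1\to Y_1\to Y$ be the Stein factorization. The finite morphism $Y_1\to Y$ is \'etale wherever $f$ is an isomorphism, so the components of $Y_1$ have quotient singularities by Remark \ref{rem-basic} (2). The claim follows from Theorem \ref{main}, applied to each component of $X_1\to Y_1$.

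We finish as in \cite{GT}. Write $mp^e=tn+b$ with $0\le b<n$. By the claim,
\[
H^i(X,\omega_X\otimes\cL^{\otimes mp^e})\cong H^i\bigl(Y,f_*(\omega_X\otimes\cL^{\otimes b})\otimes\mathcal{H}^{\otimes t}\bigr).
\]
For $i>0$ and large $e$ this is zero by Serre vanishing, and hence so is its direct summand $H^i(X,\omega_X\otimes\cL^{\otimes m})$.
\end{proof}

For crepant resolutions, the hypothesis on the splitting can be checked on $Y$.

\begin{cor}\label{cor-crepant}
Let $Y$ be a variety with $F$-pure quotient singularities. Let $f\colon X\to Y$ be a projective resolution such that $f^*K_Y-K_X$ is effective, for instance a crepant resolution. Then $Y$ is Cohen--Macaulay, $\R f_*\cO_X=\cO_Y$ and $\R f_*\omega_X=\omega_Y$.
\end{cor}

\begin{proof}
Locally on $Y$ there is a splitting, given by a section $\theta$ of $\cO_Y((1-p)K_Y)$ with divisor $D\ge0$. The divisor of $\theta$ on $X$ is $f^*D+(p-1)(f^*K_Y-K_X)$, which is effective. So $X$ is globally $F$-split over $Y$, and Theorem \ref{main} applies.
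\end{proof}

\begin{rem}\label{rem-examples}
(1) A $G$-invariant splitting of $V$ restricts to a splitting of $V/G$. Corollary \ref{cor-crepant} therefore applies to the quotients of affine spaces by permutation groups, of tori by finite subgroups of $\mathrm{GL}_n(\mathbb{Z})$, and of ordinary abelian varieties by finite groups. In the first two cases one uses the monomial splitting. In the last case the splitting is unique.

(2) Let $G\subset S_n$, and suppose that $\mathbb{A}^n/G$ has a projective crepant resolution over $\overline{\mathbb{F}}_p$ for every prime $p$ dividing $|G|$. Then its ring of invariants is Cohen--Macaulay over every field. By the theorem of Blum-Smith and Marques \cite{BM}, this forces $G$ to be generated by transpositions, double transpositions and $3$-cycles.

(3) Let $S$ be a smooth quasi-projective surface and let $p>2$. By \cite{KT}, applied to the affine open subsets of $S$, the Hilbert scheme $\operatorname{Hilb}^nS$ is globally $F$-split over $\operatorname{Sym}^nS$. So Theorem \ref{main} shows that the Hilbert--Chow morphism is a rational resolution for every $n$, including the wild range $n\ge p$.
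\end{rem}

\begin{rem}\label{rem-final}
(1) In Theorem \ref{main} it is not enough that $Y$ be globally $F$-split. In characteristic two, the quotient $Y$ of $\mathbb{G}_m^3$ by inversion is globally $F$-split and not Cohen--Macaulay \cite{To}. By Lemma \ref{coherent} (3) and duality, Grauert--Riemenschneider vanishing fails for every projective resolution of $Y$; compare \cite{BBK}.

(2) The injectivity in Corollary \ref{cor-inj} needs bigness, as Igusa's surface \cite{Ig} shows. Let $p=2$, let $E_1$ and $E_2$ be ordinary elliptic curves, and let $a\in E_1$ have order two. The quotient $X$ of $E_1\times E_2$ by $(x_1,x_2)\mapsto(x_1+a,-x_2)$ is smooth and globally $F$-split, with $\omega_X\cong\cO_X$ and $\chi(\cO_X)=0$. For $f\colon X\to E_2/\{\pm1\}\cong\PP^1$, the rank one sheaf $\R^1f_*\omega_X$ has $\chi=1$ and $h^1=1$. No line bundle on $\PP^1$ has these invariants, so the sheaf has torsion. Hence injectivity fails in degree one for $\cL=f^*\cO_{\PP^1}(1)$.

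(3) The proof of Theorem \ref{main} uses quotient singularities only to know that $K_Y$ is $\mathbb{Q}$-Cartier and that $X$, $Y$ and the local covers $Y'$ of Step 3 are $\Fp$-rational. If $Y$ is klt, then so is $Y'$. Thus Question \ref{ques} would have a positive answer for every klt variety $Y$ if klt singularities were $\Fp$-rational in all dimensions. We do not prove this; the three-dimensional case is established in \cite{BBK}.
\end{rem}

\end{document}
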